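\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Games}{\ensuremath{\mathbf{Gam}}}
\newcommand{\tto}{\Rightarrow}
\newcommand{\leqa}{\unlhd}
\newcommand{\game}[1]{\mathbb{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\upto}[1]{{\upharpoonright}#1}
\newcommand{\pview}[1]{\ulcorner #1\urcorner}

\newtheorem{prop}{\textsc{Proposition}}
\newtheorem{thm}{\textsc{Theorem}}

\title{Initial Algebras and Terminal Coalgebras\\ in Arena Games: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clairambault's game model of induction and coinduction rests on one theorem: a functor on total winning strategies, given by an arena with positive non-initial holes, has an initial algebra and a terminal coalgebra on the arena that solves its recursive equation. We give a short proof which never inspects how the functor assigns winners. The mediating strategy, unfolded once, is the fixed point of a contraction and opens a single thread in its argument. One application of the Knaster--Tarski theorem then shows that it is winning. The two winning conditions printed with the original theorem have to be corrected. We give a counterexample to each, and show that ours are the only ones for which the theorem holds.
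\end{abstract}

\section{Introduction}

Since Lorenzen \cite{Lor}, a proof has been read as a strategy for defending a formula against an opponent. The arena games of Hyland and Ong \cite{HO} give a compositional form of this reading, and McCusker \cite{McC} showed that they also solve recursive type equations. A proof must answer every attack, however, and strategies with this property need not compose. The usual remedy is to name a winner for each infinite play \cite{Abr,Hyl}. Guided by parity games \cite{San}, Clairambault \cite{Cla09} combined these ingredients into a model of induction and coinduction. Its main result is \cite[Theorem~2]{Cla09}: if a functor $\game T$ is given by an arena with positive non-initial holes, then the solution of $X=\game T(X)$ carries two winning conditions, one making it an initial algebra and the other a terminal coalgebra.

Our purpose is a simpler proof of this theorem, and one qualification must come first. The two conditions written in \cite{Cla09} count how often a play crosses a loop, and \emph{with these conditions the statement is false}. It fails for the natural numbers, and for possibly infinite lists of natural numbers. We keep the category, the whole class of functors, the arena and the structure maps, and replace the two conditions. The replacement is forced, since no other conditions satisfy the conclusion.

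The proof has two steps. A morphism to an algebra $\sigma$ is a solution of $f=T(f);\sigma$. We solve instead for $g=T(f)$, which satisfies $g=T(g;\sigma)$. First, this equation is a contraction, and its unique solution is a total strategy. Second, $g$ opens only one thread in its argument, so there is a largest winning condition on the argument for which $g$ wins. By functoriality that condition is a pre-fixed point, so it contains the least fixed point. Coalgebras are treated by reversing the inclusions. We need no count of loops, no ordinals, no minimal invariants and no classification of the isomorphisms between arenas.

Most of the tools are known. The iteration in the first step is that of \cite{Cla09}, and viewing it as a contraction follows the tradition of metric semantics \cite{AR}. Baelde, Doumane and Saurin \cite{BDS} interpret fixpoint formulas by extremal fixed points in ludics. The construction closest to ours is due to Ehrhard and Jafarrahmani \cite{EJ19,EJ21}, who apply the Knaster--Tarski theorem to the notions of totality on a fixed coherence space or set. Abstract versions appear in \cite{FGJ,DCS}, in the line of Hermida and Jacobs \cite{HJ}, and the pre-fixed point argument is familiar from that setting. These versions transport predicates along arbitrary maps, which cannot be done along arbitrary strategies. Passing from $f$ to $T(f)$ is the rolling rule of fixed point calculus \cite{BBGW}. To our knowledge, the new step is to use this rule to make the transport possible. Finally, Clairambault's model has a long version \cite{Cla13}. We have not checked its definitions or proofs, and what we say about loop counting concerns \cite{Cla09} only.

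Section~2 sets up arenas, open functors and the category \Games. Section~3 defines the two fixpoint games and proves the theorem. It then gives the counterexamples and relates our conditions to the printed ones. No result of \cite{Cla09} is used.

\section{Arena Games}

\subsection{Arenas and Strategies}

An \textbf{arena} is a set of moves, each labelled as an Opponent (O) or Player (P) move and as a question or an answer, with a set of \textbf{initial} moves and an \textbf{enabling} relation $\vdash$. Initial moves are O-questions, a move enables only moves of the other participant, and only questions enable answers. In a \textbf{justified sequence}, each non-initial move points to an earlier move that enables it. Such sequences see only the paths that start at initial moves, so an arena with loops may be replaced by the forest of these paths. We therefore assume that no move enables an initial move.

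The \textbf{P-view} is defined by $\pview{sm}=\pview{s}m$ for a P-move $m$, by $\pview{sm}=m$ for an initial move $m$, and by $\pview{sms'n}=\pview{s}mn$ for an O-move $n$ pointing to $m$. The O-view is defined by the first and third clauses with O and P exchanged. A \textbf{play} is a finite or infinite alternating justified sequence in which each answer points to the last unanswered question, and each non-initial move points into its owner's view of the preceding moves. A \textbf{thread} is a play with exactly one initial move. The threads \emph{of} a play are the subsequences formed by one initial move and the moves that hereditarily point to it.

A \textbf{strategy} $\sigma$ is a non-empty set of even-length plays, closed under even prefixes, in which Player's response is always unique. An infinite play belongs to $\sigma$ if all its even prefixes do. The strategy is \textbf{innocent} if the existence and choice of the response depend only on the P-view. It is \textbf{total} if it responds to every play $sa$ with $s\in\sigma$.

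We write $I$ for the empty arena and $A\times B$ for the disjoint union. The sum $A+B$ has an initial question $q$ with two answers $L$ and $R$, which enable the initial moves of $A$ and of $B$ respectively. In $A\tto B$, the participants are exchanged on $A$, and the initial moves of $A$ become enabled by those of $B$. We call $A$ the \textbf{left} side and $B$ the \textbf{right} side. An \textbf{interaction} is a justified sequence on $(A\tto B)\tto C$ whose restrictions to $A,B$, to $B,C$ and to $A,C$ are plays. The last restriction is its \textbf{visible part}. For any sets $f,g$ of even-length plays, $f;g$ is the set of visible parts of the interactions whose first two restrictions are in $f$ and $g$.

Innocent strategies form a category under this composition, with the copycat strategies $\id$ as identities. We also use the following standard facts \cite{HO,McC,Har,CH}.
\begin{itemize}
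\item[(F1)] The threads of a play are plays, and each P-move lies in the thread of the move before it. An innocent strategy contains the threads of its plays.
\item[(F2)] The left projection of a thread on $A\tto B$ is a play on $A$, and its right projection is a thread on $B$. The threads of $\id$ have two equal projections, and every infinite thread on $A$ arises as such a projection.
\item[(F3)] Let $\sigma,\tau$ be innocent. Each infinite thread of $\sigma;\tau$ is the visible part of an infinite interaction of $\sigma$ and $\tau$. If they are total and $\sigma;\tau$ is not, then the visible part of some infinite interaction of $\sigma$ and $\tau$ is a finite thread of odd length.
\end{itemize}

\subsection{Open arenas and Recursive types}

\subsubsection{Open arenas.}
An \textbf{open arena} is an arena $T$ with a set $H$ of \textbf{holes}, which stand for the occurrences of a variable $X$. As in \cite[Theorem~2]{Cla09}, the variable occurs only positively and not at the root: \emph{every hole is a non-initial O-question}. The other moves form the \textbf{skeleton} $S$. There may be any number of holes, and they may enable other moves.

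\subsubsection{Action on arenas.}
The moves of $T(A)$ are those of $S$, together with a copy $h\cdot a$ of each move $a$ of $A$ for each hole $h$. Labels are inherited, and the initial moves are those of $T$. Enabling is as in $T$ on the skeleton, and as in $A$ within each copy. In addition, for $a$ initial in $A$, we put $m\vdash h\cdot a$ when $m\vdash h$, and $h\cdot a\vdash m$ when $h\vdash m$.

Write $A_0\leqa A$ when $A_0$ is obtained by restricting $A$ to a subset of its moves. The operation $T$ preserves $\leqa$ and increasing unions. Hence, as in \cite{McC}, the arenas
\[
D_n=T^n(I),\qquad D=\bigcup_n D_n
\]
satisfy $T(D)=D$. A move of $D$ is a word $h_1\cdots h_k\cdot m$ with $m\in S$. We call $k$ its \textbf{level}, so that $D_n$ consists of the moves of level less than $n$. Since $I\leqa A$, we have $D_n\leqa T^k(A)$ for every arena $A$ and every $k\ge n$. Initial moves have level $0$, and a copy is entered only at an initial move. It follows that, for $k>n$,
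\begin{equation}\label{step}
\text{a move of $T^k(A)$ that is initial, or enabled from $D_n$, lies in $D_{n+1}$.}
\end{equation}

In \cite{Cla09}, $D$ is presented by turning the hole into a loop, and the two arenas are identified through their paths.\footnote{When there is one hole and it enables nothing, the identification just erases the prefixes $h_1\cdots h_k$. In general the loop must remember which hole it passes through. Working with $D$ avoids this issue.} We work directly with $D$.

\subsubsection{Action on strategies.}
Let $f$ be any set of even-length plays on $A\tto B$. Then $T(f)$ is the set of even-length plays on $T(A)\tto T(B)$ in which Player copies on the skeleton and follows $f$ in the holes. Precisely, each P-move $p$ obeys one of two rules, according to the P-view $v$ of the moves before it.
\begin{itemize}
\item If $v$ ends with a skeleton move $m$, then $p$ is $m$, played on the other side.
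\item Otherwise let $h\cdot a_1,\dots,h\cdot a_k$ be the longest suffix of $v$ without skeleton moves; here $a_1$ is initial in $B$. Then $p=h\cdot a$, where $a_1\dots a_ka\in f$.
\end{itemize}
The pointers are the usual ones. Call the \emph{partner} of $p$ the move $m$ in the first rule, and the move $h\cdot a_1$ in the second rule when $a$ is initial in $A$. The copy of $m$ points to $m$ if $m$ is initial, and otherwise to the partner of the justifier of $m$. The move $h\cdot a$ points as in $f$, except that for $a$ initial in $A$ it points to the partner of the justifier of $h\cdot a_1$.

Only two features of this definition will matter.

\begin{prop}\label{features}
\begin{enumerate}
\item[(a)] Every non-empty play of $T(f)$ has moves on both sides, and the left projection of a thread of $T(f)$ is a single thread.
\item[(b)] If $A_0\leqa A$, the plays of $T(f)$ with left moves in $T(A_0)$ are determined by the plays of $f$ with left moves in $A_0$. The same holds on the right.
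\end{enumerate}
\end{prop}
\begin{proof}
(a) Initial moves belong to the skeleton. So a thread starts with an initial move and its copy, and Player never has another initial move to copy. (b) The rules consult $f$ only on sequences $a_1\dots a_ka$ such that $h\cdot a_1,\dots,h\cdot a_k,h\cdot a$ occur in the play.
\end{proof}

\subsection{Winning and Totality}\label{winning}

A \textbf{game} $\game A=(A,V)$ is an arena with an arbitrary set $V$ of infinite threads, called \textbf{winning}. A finite thread is winning when its length is even, and a play is winning when all its threads are. An infinite thread on $\game A\times\game B$ or $\game A+\game B$ is winning when all its threads in $\game A$ and $\game B$ are. An infinite thread on $\game A\tto\game B$ is winning unless its left projection is winning and its right projection is not.

A \textbf{morphism} $\game A\to\game B$ is a total innocent strategy on $A\tto B$ whose infinite threads are all winning. By (F2),
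\begin{equation}\label{incl}
\id\text{ is a morphism }(A,V)\to(A,V')\iff V\subseteq V'.
\end{equation}
The next fact is classical \cite{Abr,Hyl}, and we prove it for completeness.

\begin{prop}
Games and morphisms form a category \Games.
\end{prop}
\begin{proof}
Let $\sigma:\game A\to\game B$ and $\tau:\game B\to\game C$. Consider an infinite interaction of $\sigma$ and $\tau$ with one initial move in $C$, whose $A$-part is winning. Each thread of its restriction to $A,B$ has a winning $B$-part: by the hypothesis on $\sigma$ if the thread is infinite, and by parity if it is finite. So the whole $B$-part is winning, and the same argument for $\tau$ shows that the $C$-part is winning. By (F3), the infinite threads of $\sigma;\tau$ are winning. Also by (F3), $\sigma;\tau$ is total. Indeed, by (F1) and (F2), a thread of odd length on $A\tto C$ has an even, hence winning, $A$-part and an odd, hence losing, $C$-part.
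\end{proof}

A \textbf{win open functor} is a functor $\game T:\Games\to\Games$ that lifts an open arena $T$: the arena of $\game T(A,V)$ is $T(A)$, and $\game T(f)=T(f)$ for each morphism $f$. Nothing else is assumed about the winning threads of $\game T(A,V)$.

\section{Fixpoints}

\subsection{The two games}

Fix a win open functor $\game T$. Since $T(D)=D$, each set $V$ of infinite threads on $D$ determines another one, $\Phi V$, by
\[
\game T(D,V)=(D,\Phi V).
\]
The operator $\Phi$ is monotone, by (\ref{incl}) and because $\game T$ preserves identities. The Knaster--Tarski theorem \cite{Tar} gives a least fixed point $V_\mu$, which is contained in every $V$ with $\Phi V\subseteq V$. It also gives a greatest fixed point $V_\nu$, which contains every $V$ with $V\subseteq\Phi V$. We define
\[
\mu X.\game T=(D,V_\mu),\qquad \nu X.\game T=(D,V_\nu).
\]
Both games are equal to their images under $\game T$, so the identity serves as structure map.

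\subsection{The universal properties}

We first construct the unfolded mediating strategy.

\begin{prop}\label{solve}
Let $\sigma:\game T(\game B)\to\game B$ be a morphism. Among sets of even-length plays on $D\tto T(B)$, the equation $g=T(g;\sigma)$ has exactly one solution. It is a total innocent strategy. Each of its infinite threads with a finite projection on $D$ is winning, whatever the winning condition on $D$.

For a morphism $\tau:\game B\to\game T(\game B)$, the same holds for the equation $g=T(\tau;g)$ on $T(B)\tto D$.
\end{prop}
\begin{proof}
In the first case put $\Psi(f)=T(f;\sigma)$ and call the left side \emph{inner}. In the second put $\Psi(f)=T(\tau;f)$ and call the right side inner. When the inner arena of $f$ contains $D_n$, let $f\upto n$ be the set of plays of $f$ whose inner moves lie in $D_n$. Composing with $\sigma$ or $\tau$ hides no inner move, so Proposition~\ref{features} gives
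\begin{equation}\label{contr}
\Psi(f)\upto 0=\{\varepsilon\},\qquad
f\upto n=f'\upto n\ \Longrightarrow\ \Psi(f)\upto{(n+1)}=\Psi(f')\upto{(n+1)}.
\end{equation}

Let $g_0$ be the identity of $\game T(\game B)$, and let $g_{n+1}=\Psi(g_n)$. Each $g_n$ is a morphism of \Games, with inner game $\game T^{n+1}(\game B)$. As $g_0\upto0=\{\varepsilon\}$, induction with (\ref{contr}) gives $g_n\upto n=g_{n+1}\upto n$. So $g=\bigcup_n g_n\upto n$ satisfies $g\upto n=g_n\upto n$ for all $n$. Then $\Psi(g)\upto{(n+1)}=g_{n+1}\upto{(n+1)}=g\upto{(n+1)}$, whence $\Psi(g)=g$. By (\ref{contr}) again, two solutions agree at every $n$, and so are equal.

Finitely many inner moves always lie in a common $D_n$, where $g$ coincides with $g_n$. Hence $g$ is an innocent strategy. If $s\in g$ and $sa$ is a play with inner moves in $D_n$, then $g_{n+1}$ has a response $b$, and (\ref{step}) gives $sab\in g_{n+1}\upto{(n+1)}\subseteq g$. Hence $g$ is total. Finally, an infinite thread of $g$ with finite inner projection is a thread of some morphism $g_n$. It is winning there, and a finite projection is judged in the same way in every game.
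\end{proof}

\begin{thm}\label{main}
Let $\game T$ be a win open functor in one variable, whose holes are positive and non-initial. In \Games, $(\mu X.\game T,\id)$ is an \textbf{initial algebra} and $(\nu X.\game T,\id)$ is a \textbf{terminal coalgebra} for $\game T$. Moreover, $V_\mu$ and $V_\nu$ are the only winning conditions on $D$ with these respective properties.
\end{thm}
\begin{proof}
\emph{Initial algebra.} Let $\sigma:\game T(\game B)\to\game B$, and let $g=T(g;\sigma)$ be given by Proposition~\ref{solve}. Let $W$ be the set of infinite threads $t$ on $D$ such that every thread of $g$ with left projection $t$ has a winning right projection. The left projection of a thread of $g$ is a single thread, by Proposition~\ref{features}(a), and the finite ones are covered by Proposition~\ref{solve}. So for every $V$,
\begin{equation}\label{left}
g\text{ is a morphism }(D,V)\to\game T(\game B)\iff V\subseteq W.
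\end{equation}
In particular $g;\sigma$ is a morphism $(D,W)\to\game B$. Applying $\game T$ shows that $g=T(g;\sigma)$ is a morphism $(D,\Phi W)\to\game T(\game B)$. By (\ref{left}), $\Phi W\subseteq W$, and therefore $V_\mu\subseteq W$.

Thus $f=g;\sigma$ is a morphism $\mu X.\game T\to\game B$. It satisfies $T(f)=g$, so $f=T(f);\sigma$, as required. If also $f'=T(f');\sigma$, then $T(f')$ solves the equation for $g$, and $f'=g;\sigma=f$.

\smallskip
\emph{Terminal coalgebra.} Let $\tau:\game B\to\game T(\game B)$ and $g=T(\tau;g)$. Let $W$ be the set of infinite threads on $D$ that are the right projection of some thread of $g$ with a winning left projection. By Proposition~\ref{solve},
\[
g\text{ is a morphism }\game T(\game B)\to(D,V)\iff W\subseteq V.
\]
Applying $\game T$ to $\tau;g:\game B\to(D,W)$ gives $W\subseteq\Phi W$, and therefore $W\subseteq V_\nu$. Thus $f=\tau;g$ is a morphism $\game B\to\nu X.\game T$ with $f=\tau;T(f)$. Any other solution $f'$ has $T(f')=g$, so $f'=f$.

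\smallskip
\emph{No other condition works.} Suppose $((D,V),\id)$ is an initial algebra. By (\ref{incl}), $\Phi V\subseteq V$, so $V_\mu\subseteq V$. The algebra morphism $f:(D,V)\to\mu X.\game T$ satisfies $f=T(f)$, and so does $\id$. Proposition~\ref{solve} with $\sigma=\id$ gives $f=\id$, so $V\subseteq V_\mu$ by (\ref{incl}). For coalgebras, reverse the arrows and the inclusions.
\end{proof}

\paragraph{Remark.}
We argue on $g$ rather than $f$ because a strategy that opens several threads need not have a largest $W$ as in (\ref{left}). Take distinct infinite threads $t,t'$ on $A$ that can be interleaved, and let an infinite thread on $I+A$ lose exactly when it contains both. The injection of $A$ into $I+A$ is a morphism from $(A,\{t\})$ and from $(A,\{t'\})$, but not from $(A,\{t,t'\})$.

\subsection{Comparison with loop counting}

Write $U_\mu$ and $U_\nu$ for the winning conditions printed in \cite{Cla09}. A thread is in $U_\mu$ if there is a bound on the number of times its paths cross the loop, \emph{and} it is winning inside the loop. It is in $U_\nu$ if there is no such bound, \emph{or} it is winning inside the loop. Call a thread \textbf{bounded} if it lies in some $D_n$. A move of level $k$ is reached only after at least $k$ crossings. So all threads in $U_\mu$ are bounded, and all unbounded threads are in $U_\nu$. We use nothing else about these sets.

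\subsubsection{Two counterexamples.}
Let $\game I$ be the empty game. Let $\game N$ be the least fixed point of $\game I+X$, with either $V_\mu$ or $U_\mu$ as its winning condition.

\begin{prop}\label{false}
For $\game T(X)=\game I+X$, the identity is not a morphism $\game T(D,U_\mu)\to(D,U_\mu)$. For $\game T(X)=\game I+(\game N\times X)$, the identity is not a morphism $(D,U_\nu)\to\game T(D,U_\nu)$.
\end{prop}
\begin{proof}
In the sequences below, Opponent only asks questions and Player answers each at once. The O-view is then the whole sequence, so these sequences are plays. For $1\le k\le\omega$, let $d_k$ be the thread $(qR)^k$ in which each move after the first points to the previous one; we omit the prefixes recording the holes.

For the first functor, let $t=qR\,d_1d_2d_3\cdots$, where each $d_k$ is played in the hole and starts by pointing to the first $R$. This thread is unbounded, so $t\notin U_\mu$. Its threads in the hole are finite and even, so $t\in\Phi U_\mu$. Now apply (\ref{incl}).

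For the second functor, note that $d_\omega$ is losing in $\game N$: it is unbounded, and removing it from a pre-fixed point for $\game I+X$ leaves a pre-fixed point. Let $t$ be $qR$ followed by an interleaving, two moves at a time, of $d_\omega$ in $\game N$ and $d_\omega$ in the hole. This thread is unbounded, so $t\in U_\nu$. Its thread in $\game N$ is losing, so $t\notin\Phi U_\nu$. Apply (\ref{incl}) again.
\end{proof}

\subsubsection{Recovering the printed statement.}
By the last clause of Theorem~\ref{main}, the printed statement holds for a given functor exactly when $U_\mu=V_\mu$ and $U_\nu=V_\nu$. Its proof in \cite{Cla09} assumes that the structure maps are isomorphisms in \Games, that is, that $U_\mu$ and $U_\nu$ are fixed points of $\Phi$. For the usual functors this assumption is the only obstacle.

Call $\game T$ \textbf{local} if, for each $n$, the threads of $\Phi V$ lying in $D_{n+1}$ depend only on the threads of $V$ lying in $D_n$. Functors built from $X$ and constant games by $\times$, $+$ and $\tto$ are local, since each clause of Section~\ref{winning} judges a thread by the threads it contains.

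\begin{prop}
Let $\game T$ be local. If $U_\mu$ is a fixed point of $\Phi$, then $U_\mu=V_\mu$. If $U_\nu$ is a fixed point of $\Phi$, then $U_\nu=V_\nu$.
\end{prop}
\begin{proof}
By induction on $n$, all fixed points contain the same threads of $D_n$, and hence the same bounded threads. A fixed point containing only bounded threads is therefore the least. A fixed point containing every unbounded thread is the greatest.
\end{proof}

\paragraph{Example.}
Let $\game T$ be built from $X$ and constant games by $\times$ and $+$. An infinite thread $t$ is in $\Phi V$ when its threads in the constants are winning and its infinite threads in the holes are in $V$. Arrange $t$, its infinite threads in the holes, their infinite threads in the holes, and so on, into a tree. Then $t\in V_\nu$ exactly when, at every node, the threads in the constants are winning. And $t\in V_\mu$ exactly when, in addition, the tree is well-founded, that is, no chain of pointers passes through infinitely many holes. The first counterexample comes from the difference between a well-founded tree and a tree of finite height.

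\section{Conclusion and Future Work}

Every win open functor with positive non-initial holes has an initial algebra and a terminal coalgebra on the arena $D$, and their winning conditions are the extremal fixed points of $\Phi$. The proof uses the functoriality of $\game T$ and the two observations of Proposition~\ref{features}, and should adapt to other categories of games where these are available.

We have treated the fixpoint theorem only. Checking the interpretation of the calculus $\mu LJ$ of \cite{Cla09} against the corrected conditions also requires fixpoints with parameters, which we leave aside. It would also be useful to extend the explicit description in the last example to functors involving $\tto$ and nested fixpoints.

\end{document}
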